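\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NRD}{\mathrm{NRD}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\BCK}{\mathrm{BCK}}
\newcommand{\Ack}{\mathrm{Ack}}

\title{Linear Non-Redundancy of Constraint Satisfaction Problems:\\ Maltsev Embeddings Are Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the constraint satisfaction problem is \emph{non-redundant} if none of its constraints is implied by the others. The \emph{non-redundancy} of a relation is the largest number of constraints in such an instance on $n$ variables. Lagerkvist and Wahlstr\"om showed that $O(n)$ constraints always suffice when the relation embeds into a finite relation with a Maltsev polymorphism, and it has been conjectured that Maltsev embeddings are the only source of linear non-redundancy. We prove this for all finite domains and all arities. A relation with no Maltsev embedding, over any finite or infinite domain, has non-redundancy $\Omega(n\,2^{\alpha(n)})$, where $\alpha$ is the inverse Ackermann function. The proof first turns the absence of an embedding into a forbidden pattern on a Boolean cube, whose coordinates are folded according to stopping times. It then constructs finite groups whose coset hypergraphs have arbitrarily large degree and realize every such pattern around every hyperedge.
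\end{abstract}

\section{Introduction}

The simplest way to compress an instance of the constraint satisfaction problem over a language $\Gamma$, written $\CSP(\Gamma)$, is to delete constraints that follow from the remaining ones. The limit of this process is the \emph{non-redundancy} $\NRD(\Gamma,n)$, the largest number of constraints in an $n$-variable instance from which nothing can be deleted~\cite{BCK}. It equals $n-1$ for the equality relation and is $\Theta(n^k)$ for $k$-clauses. The same quantity governs the size of approximate sparsifiers up to polylogarithmic factors~\cite{BG}, and the single-pass streaming complexity of satisfiability~\cite{SV}. For a non-trivial relation it is at least linear. The basic classification question is therefore which languages have $\NRD(\Gamma,n)=O(n)$.

\textbf{The algebraic approach to linear non-redundancy.}
Building on the algorithm of Bulatov and Dalmau~\cite{BD}, Lagerkvist and Wahlstr\"om~\cite{LW} proved that a \emph{Maltsev embedding} over a finite domain allows every instance to be reduced to $O(n)$ of its constraints without changing its solutions. For Boolean languages they described the existence of an embedding over an infinite domain by an infinite family of partial polymorphisms. They proved that the first member of the family is necessary for a linear kernel, under a standard complexity assumption, and asked about the others.

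Later work studied this question in terms of non-redundancy. Binary relations have either linear or quadratic non-redundancy~\cite{BCK}. Brakensiek et al.~\cite{Rich} showed that, in every arity, the obstructions to a Maltsev embedding are violated \emph{Catalan identities}. They also showed that relations without an embedding can have non-redundancy $O(n^{1+\varepsilon})$ for arbitrarily small $\varepsilon>0$. Gadget reductions give super-linear bounds for some further relations~\cite{Shrink}, but they do not reach the five-tuple relation $\BCK$ of~\cite{BCK} or its Boolean variant from~\cite{CJP}. For these two, the recent paper~\cite{LDC} reports only the trivial lower bound $\Omega(n)$. Brakensiek, Guruswami and Putterman~\cite{Reach} put forward the existence of a possibly infinite Maltsev embedding as a candidate for an exact characterization of linear non-redundancy, and list both directions as open.

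\textbf{Our results.}
We prove the necessity of Maltsev embeddings, with no restriction on the arity, the size of the domain or the length of the violated identity.

\begin{theorem}\label{thm:main}
Let $R$ be a relation over a finite domain which has no Maltsev embedding over any domain, finite or infinite. Then $\NRD(R,n)=\Omega(n\,2^{\alpha(n)})$, where $\alpha$ is the inverse Ackermann function.
\end{theorem}

Consequently, every finite language with linear non-redundancy or linear chain length has a Maltsev embedding. This answers the question of~\cite{LW} for kernels of the kind constructed there, which keep a subset of the constraints and preserve all solutions. The theorem is unconditional, and it makes no claim about kernels that may rewrite the instance. We also do not address whether an infinite embedding can always be replaced by a finite one~\cite[Conjecture~8.1]{Rich}. Wherever that is known, Theorem~\ref{thm:main} gives an exact characterization (Corollary~\ref{cor:iff}).

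In Section~\ref{sec:cubes} we show that a relation without an embedding has a \emph{violated cube}. This is an instance with $2^k$ constraints in which one designated constraint is non-redundant for a particularly regular reason. The main difficulty is to build a dense instance in which \emph{every} constraint can play the designated role. In Section~\ref{sec:groups} we take the constraints to be the elements of a finite group and the variables to be cosets of large subgroups, so that all constraints are equivalent. The groups come from a lifting operation, each application of which handles one more coordinate of the cube. The lifting needs a starting point with a strong intersection property, which is constructed in Section~\ref{sec:base}.

\textbf{Related techniques.}
Lemma~\ref{lem:catalan} is the Catalan obstruction of~\cite{Rich}. A violated cube arises by repeatedly gluing two copies of an instance along some of their variables, as in iterated Cauchy--Schwarz arguments~\cite{Manners}. Braverman and Minzer~\cite[Section~3]{BM} convert ordered contradictions in XOR games into such sequences of gluings. Section~\ref{sec:cubes} is a conversion of the same kind, and we claim no priority for it; we give a proof because we need its explicit form. Retractable groups, coset extensions and clusters come from Otto~\cite{Otto} and Auinger, Bitterlich and Otto~\cite{ABO}. The local-to-global argument in Section~\ref{sec:base} adapts their method, and is modelled on the theory of convexity of Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS}, who also build finite groups from iterated retractions. The proof of Theorem~\ref{thm:main} uses none of these results as a black box.

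\section{Preliminaries}

In this section we fix notation and recall the combinatorial obstruction to a Maltsev embedding. We write $[n]=\{1,\dots,n\}$, $A-a=A\setminus\{a\}$, and $t[j]$ for the $j$th entry of a tuple $t$.

\subsection{Non-Redundancy and Chain Length}

Let $\Gamma$ be a set of relations over a finite domain $D$. An instance of $\CSP(\Gamma)$ is a set of variables together with constraints $R(v_1,\dots,v_r)$, where $R\in\Gamma$. It is \emph{non-redundant} if for each constraint some assignment violates that constraint and satisfies all the others. We let $\NRD(\Gamma,n)$ be the maximum number of constraints in a non-redundant instance with at most $n$ variables, and write $\NRD(R,n)$ when $\Gamma=\{R\}$. The \emph{chain length} is the maximum length of a sequence of constraints on $n$ variables in which no constraint is implied by its predecessors. It is at least $\NRD(\Gamma,n)$.

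We let $\alpha(n)$ be the least $d$ with $\Ack(d,d)\ge n$, where $\Ack$ is the Ackermann function. We use the standard fact that $\Ack(d,d)$ eventually exceeds every primitive recursive function of $d$.

\subsection{Maltsev Embeddings and Non-Crossing Matchings}

A ternary operation $\phi$ is \emph{Maltsev} if $\phi(x,x,y)=\phi(y,x,x)=y$. A \emph{Maltsev embedding} of $R\subseteq D^r$ is a relation $R^*$ over a set containing $D$, such that $R^*\cap D^r=R$ and $R^*$ is closed under the componentwise application of a Maltsev operation. For a language, the same operation must serve all relations.

For a finite set $A$, let $W(A)$ be the group generated by $A$ subject only to the relations $a^2=1$. A word represents $1$ in $W(A)$ exactly when it can be emptied by repeatedly deleting two adjacent equal letters.

A \emph{matching} on $[2q]$ will always be a non-crossing perfect matching: a partition of $[2q]$ into pairs, called arcs, with no two arcs $\{a,c\},\{b,d\}$ satisfying $a<b<c<d$. A word $u:[2q]\to D$ \emph{respects} a matching if it is constant on each arc.

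\begin{lemma}[\cite{Rich}]\label{lem:catalan}
Let $R\subseteq D^r$, and let $R^*\subseteq W(D)^r$ consist of all products of an odd number of tuples of $R$. Then either $R^*$ is a Maltsev embedding of $R$ with the operation $xy^{-1}z$, or there are $t_1,\dots,t_{2q-1}\in R$ and $t_{2q}\in D^r\setminus R$ such that, for each $j\in[r]$, the word $t_1[j]\cdots t_{2q}[j]$ respects some matching.
\end{lemma}

\begin{proof}
Every tuple of $R$ is an involution in $W(D)^r$, so $R^*$ is closed under $xy^{-1}z$. If $R^*$ is not an embedding, some product $t_1\cdots t_{2q-1}$ equals a tuple $t_{2q}\in D^r\setminus R$. Each word $t_1[j]\cdots t_{2q}[j]$ then represents $1$. Empty it, and match the positions that are deleted together.
\end{proof}

\begin{example}
The relation $\BCK$ consists of all permutations of $012$ other than $012$ itself. The tuples $021,120,210,201,102$, followed by $012$, give the words $012210$, $221001$ and $100122$. Each of these respects a matching.
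\end{example}

\section{Stopping Times and Violated Cubes}\label{sec:cubes}

In Lemma~\ref{lem:catalan} the coordinates of $R$ may use unrelated matchings. In this section we replace the matchings by a recursive pattern on a Boolean cube.

\begin{definition}
A \emph{stopping time of depth $k$} is a map $\tau:\{0,1\}^k\to[k]$ such that $\tau(z')=\tau(z)$ whenever $z'$ agrees with $z$ in the first $\tau(z)-1$ coordinates. We write $z\sim_\tau z'$ if $z$ and $z'$ agree outside coordinate $\tau(z)$.
\end{definition}

Thus $\tau$ reads $z$ from left to right, and decides to stop at a coordinate before seeing it. In particular, $\tau$ is either constantly $1$ or never takes the value $1$.

\begin{definition}
A \emph{violated cube} of depth $k$ for $R\subseteq D^r$ consists of a map $f:\{0,1\}^k\to D^r$ and stopping times $\tau_1,\dots,\tau_r$ of depth $k$ such that
\begin{enumerate}
\item $f(z)\in R$ if and only if $z\ne 0$, and
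\item $f(z)[j]=f(z')[j]$ whenever $z\sim_{\tau_j}z'$.
\end{enumerate}
\end{definition}

\begin{example}
The relation $\{01,10,11\}$ has the violated cube $f(z)=z$ with $\tau_1=2$ and $\tau_2=1$. This is a failure of the first partial Maltsev operation of~\cite{LW}.
\end{example}

A matching is determined by its bracket word, which has an opening bracket at the left end of each arc and a closing bracket at the right end. We order matchings lexicographically by these words, with opening brackets larger than closing ones. For a matching $M$, let $e_M:[2q]\to[2q]$ send each position to the left end of its arc. Then $u$ respects $M$ if and only if $u\circ e_M=u$.

\begin{lemma}\label{lem:descent}
If $u$ respects $M'$ and $M'<M$, then $u\circ e_M$ respects a matching $M''<M$.
\end{lemma}

\begin{proof}
Let $b$ be the first position at which the bracket words differ. Then $M$ opens an arc $\{b,c\}$ at $b$, while $M'$ closes an arc $\{a,b\}$. The bracket words agree before $b$, so in $M$ too, $a$ is the last bracket that is still open when $b$ is reached. Hence $M$ has an arc $\{a,d\}$ with $a<b<c<d$, and $\{b,c\}$ lies directly below it. In particular, $M$ matches each of the open intervals $(a,b)$, $(b,c)$ and $(c,d)$ within itself.

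Replace these two arcs of $M$ by $\{a,b\}$ and $\{c,d\}$. The result $M''$ is non-crossing. Its bracket word agrees with that of $M$ before $b$ and closes at $b$, so $M''<M$. The word $u\circ e_M$ respects $M$. Since $u(a)=u(b)$, it is also constant on $\{a,b,c,d\}$. It therefore respects $M''$.
\end{proof}

\begin{theorem}\label{thm:cube}
A relation without a Maltsev embedding has a violated cube.
\end{theorem}

\begin{proof}
Take $t_1,\dots,t_{2q}$ from Lemma~\ref{lem:catalan}, and put $u_j(\ell)=t_\ell[j]$. List all matchings on $[2q]$ as $M_1>\dots>M_k$, and let $e_i=e_{M_i}$. For $z\in\{0,1\}^k$ define
\[
\varphi_{z,i}=e_1^{z_1}\circ\dots\circ e_i^{z_i}\quad(0\le i\le k),
\qquad f(z)=t_{\varphi_{z,k}(2q)},
\]
where $e^0$ and $\varphi_{z,0}$ are the identity. Then $f(0)=t_{2q}\notin R$. If $z\neq0$, then $\varphi_{z,k}(2q)$ lies in the image of some $e_i$. It is thus the left end of an arc, so it differs from $2q$, and $f(z)\in R$.

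Let $\tau_j(z)$ be the least $i$ such that $u_j\circ\varphi_{z,i-1}$ respects $M_i$. To see that it exists, we show that if no index below $i$ qualifies, then $u_j\circ\varphi_{z,i-1}$ respects one of $M_i,\dots,M_k$. This holds for $i=1$. Suppose that it holds for $i$ and that $i$ does not qualify. Then the word respects a matching smaller than $M_i$. So does $u_j\circ\varphi_{z,i}$, trivially if $z_i=0$ and by Lemma~\ref{lem:descent} if $z_i=1$. Hence some $i\le k$ qualifies.

Whether $i$ qualifies depends only on $z_1,\dots,z_{i-1}$, so $\tau_j$ is a stopping time. For $i=\tau_j(z)$ we have $u_j\circ\varphi_{z,i-1}\circ e_i=u_j\circ\varphi_{z,i-1}$. Therefore $f(z)[j]=(u_j\circ\varphi_{z,k})(2q)$ does not change when $z_i$ is flipped.
\end{proof}

\section{Group Systems and the Lower Bound}\label{sec:groups}

In this section we turn a violated cube into dense non-redundant instances. We introduce the required families of groups in Section~\ref{sec:systems} and the lifting operation in Section~\ref{sec:lift}. We map the lifted groups to cubes in Section~\ref{sec:separate}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:instances}.

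\subsection{Reflecting Group Systems}\label{sec:systems}

A partial map $\sigma:A\to B$ acts on words by replacing $a$ with $\sigma(a)$ where this is defined, and deleting $a$ otherwise.

\begin{definition}
A \emph{group system} $G$ assigns to every finite set $A$ a finite quotient $G(A)$ of $W(A)$, such that $G(\{a\})$ has order $2$ and every partial map $A\to B$ induces a homomorphism $G(A)\to G(B)$.
\end{definition}

For $B\subseteq A$, let $\rho_B:G(A)\to G(B)$ delete the letters outside $B$. It is a left inverse of the map induced by inclusion, so we regard $G(B)$ as the subgroup of $G(A)$ generated by $B$. An element $g$ lies in $G(B)$ if and only if $\rho_B(g)=g$. Since $\rho_B\rho_C=\rho_{B\cap C}$, we get
\begin{equation}\label{eq:intersection}
G(B)\cap G(C)=G(B\cap C).
\end{equation}
Also $|G(A)|\ge2^{|A|}$, since $G(A)$ maps onto $\prod_{a\in A}G(\{a\})$.

\begin{definition}
A family of \emph{guards} on $A$ consists of a subset $U_a\subseteq G(A-a)$ for each $a\in A$. A word $a_1\cdots a_m$ is \emph{legal} if $\rho_{A-a_i}(a_1\cdots a_{i-1})\in U_{a_i}$ for every $i$. The system $G$ is \emph{reflecting} if, for all $B\subseteq A$ and all guards on $A$, every legal word whose value lies in $G(B)$ has the same value as some legal word over $B$.
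\end{definition}

The following theorem is proved in Section~\ref{sec:base}.

\begin{theorem}\label{thm:base}
There is a reflecting group system $G$ such that $|G([n])|$ is bounded by a primitive recursive function of $n$.
\end{theorem}

\subsection{Lifting a Group System}\label{sec:lift}

Given a group system $G$, we define its \emph{lift} $G'$ by recursion on $|A|$, starting from $G'(\emptyset)=1$. The idea is to tag each occurrence of a letter with the value of the other letters that precede it.

For a word $w$ over $A$, let $\rho_{A-a}(w)\in G'(A-a)$ be the value of $w$ with $a$ deleted. Put
\[
\widehat A=\{(a,h): a\in A,\ h\in G'(A-a)\}.
\]
For $w=a_1\cdots a_m$, let $\widehat w$ be the word over $\widehat A$ whose $i$th letter is $(a_i,\rho_{A-a_i}(a_1\cdots a_{i-1}))$. The group $\Pi=\prod_{a\in A}G'(A-a)$ permutes $\widehat A$ by $p\cdot(a,h)=(a,p_ah)$, and hence acts on $G(\widehat A)$ by automorphisms. The map
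\[
w\longmapsto\bigl(\widehat w,\ (\rho_{A-a}(w))_{a\in A}\bigr)\in G(\widehat A)\rtimes\Pi
\]
is multiplicative and sends each word $aa$ to $1$. It is therefore a homomorphism on $W(A)$, and we let $G'(A)$ be its image. Write $\widehat g\in G(\widehat A)$ for the first component of $g\in G'(A)$. By construction,
\begin{equation}\label{eq:step}
\widehat{ga}=\widehat g\cdot(a,\rho_{A-a}(g)).
\end{equation}

\begin{lemma}\label{lem:lift}
The lift $G'$ is a group system, and the map $g\mapsto\widehat g$ is injective.
\end{lemma}

\begin{proof}
Clearly $G'(\{a\})$ has order $2$. Let $\sigma:A\to B$ be a partial map. We show that it induces a homomorphism by induction on $|A|+|B|$. If $\sigma(a)$ is defined, then $\sigma$ restricts to a partial map $\sigma_a:A-a\to B-\sigma(a)$, which deletes the other preimages of $\sigma(a)$. By induction $\sigma_a$ induces a homomorphism. Define a partial map $\widehat\sigma:\widehat A\to\widehat B$ by $\widehat\sigma(a,h)=(\sigma(a),\sigma_a(h))$. Then, as words,
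\begin{equation}\label{eq:natural}
\widehat{\sigma(w)}=\widehat\sigma(\widehat w).
\end{equation}
Since $G$ is a group system, the value of $w$ in $G'(A)$ determines that of $\widehat{\sigma(w)}$ in $G(\widehat B)$. It also determines each $\rho_{B-b}(\sigma(w))$, by induction applied to the resulting partial map $A\to B-b$. Hence it determines the value of $\sigma(w)$ in $G'(B)$.

For injectivity, use induction on $|A|$ and apply~\eqref{eq:natural} to the deletion of $a$. It shows that $\widehat g$ determines $\widehat{\rho_{A-a}(g)}$, and hence $\rho_{A-a}(g)$. So $\widehat g$ determines both components of $g$.
\end{proof}

\begin{lemma}\label{lem:reflect}
Suppose that $G$ is reflecting.
\begin{enumerate}
\item If $g\in G'(A)$, $L\subseteq\widehat A$ and $\widehat g\in G(L)$, then $g$ is the value of a word $w$ such that $\widehat w$ uses only letters of $L$.
\item The lift $G'$ is reflecting.
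\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement we define guards on $\widehat A$. Let $x=(a,h)$, and let $\sigma:A\to A-a$ delete $a$. The map $\widehat\sigma$ is undefined at $x$, so the homomorphism that it induces factors through $G(\widehat A-x)$. Let $U_x\subseteq G(\widehat A-x)$ be the preimage of $\widehat h$. By~\eqref{eq:natural} and injectivity, the guard allows $x$ to follow a word $\widehat w$ exactly when $\rho_{A-a}(w)=h$. By induction on length, the legal words over $\widehat A$ are precisely the words $\widehat w$.

Thus $\widehat g$ is the value of a legal word. Since $G$ is reflecting, it is the value of a legal word $\widehat w$ over $L$. By injectivity, $w$ has value $g$.

For the second statement, take guards $U_a\subseteq G'(A-a)$ and a set $B\subseteq A$. Put
\[
L_1=\{(a,h)\in\widehat A:h\in U_a\},\qquad L_2=\{(a,h)\in\widehat A:a\in B\}.
\]
A word $w$ is legal exactly when $\widehat w$ is over $L_1$, and it is over $B$ exactly when $\widehat w$ is over $L_2$. If $g\in G'(B)$ is the value of a legal word, then $\widehat g\in G(L_1)\cap G(L_2)=G(L_1\cap L_2)$. Now apply the first statement.
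\end{proof}

Let $G_1$ be the system of Theorem~\ref{thm:base}, and let $G_{k+1}=G_k'$. All these systems are reflecting. By injectivity, the function $b_k(n)=|G_k([n])|$ satisfies
\[
b_{k+1}(n)\le b_k\bigl(n\,b_{k+1}(n-1)\bigr).
\]
Hence, for each fixed $k$, it is bounded by a primitive recursive function of $n$.

\subsection{Mapping Groups to Cubes}\label{sec:separate}

The next theorem is the core of the construction. We will apply it with $N=\emptyset$, but the induction needs the general case.

\begin{theorem}\label{thm:separate}
Let $k\ge1$ and $N\subseteq A$, and let $\tau_a$ be a stopping time of depth $k$ for each $a\in A\setminus N$. There is a map $z:G_k(A)\to\{0,1\}^k$ such that, for all $g\in G_k(A)$,
\begin{enumerate}
\item $z(ga)=z(g)$ for $a\in N$,
\item $z(g)\sim_{\tau_a}z(ga)$ for $a\in A\setminus N$, and
\item $z(g)=0$ if and only if $g\in G_k(N)$.
\end{enumerate}
\end{theorem}

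\begin{proof}
We use induction on $k$. For $k=1$, let $z(g)$ be $0$ on $G_1(N)$ and $1$ elsewhere.

Let $k\ge2$. Let $P$ consist of $N$ and the letters $a$ for which $\tau_a$ is constantly $1$. Define $\epsilon(g)=0$ if $\rho_P(g)\in G_k(N)$, and $\epsilon(g)=1$ otherwise. This will be the first coordinate of $z$. Right multiplication by a letter in $N$, or by a letter outside $P$, does not change $\epsilon$. Moreover,
\begin{equation}\label{eq:eps}
\epsilon(g)=\epsilon(\rho_{A-a}(g))\qquad\text{for }a\notin P.
\end{equation}
So the tag of a letter outside $P$ records the first coordinate, which is what its stopping time needs in order to continue.

Let $\widehat A$ be the alphabet used to define $G_k(A)$ as the lift of $G_{k-1}$, and put $\widehat N=\{(a,h)\in\widehat A:a\in P\}$. For $(a,h)\notin\widehat N$, the stopping time $\tau_a$ never equals $1$. Hence
\[
\widehat\tau_{(a,h)}(y)=\tau_a(\epsilon(h),y)-1,\qquad y\in\{0,1\}^{k-1},
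\]
is a stopping time of depth $k-1$. The induction hypothesis, applied to $\widehat A$, $\widehat N$ and these stopping times, gives a map $\widehat z:G_{k-1}(\widehat A)\to\{0,1\}^{k-1}$. Define
\[
z(g)=\bigl(\epsilon(g),\ \widehat z(\widehat g)\bigr).
\]

If $a\in P$, then by~\eqref{eq:step} passing from $g$ to $ga$ multiplies $\widehat g$ by a letter of $\widehat N$. So only the first coordinate of $z$ can change, and it does not change if $a\in N$. This proves the first statement, and the second for $a\in P\setminus N$.

Let $a\notin P$ and $h=\rho_{A-a}(g)$. The first coordinate does not change, and $\widehat z$ can change only in coordinate $\widehat\tau_{(a,h)}(\widehat z(\widehat g))$. By~\eqref{eq:eps} this is coordinate $\tau_a(z(g))$ of $z$. This completes the second statement.

Finally, $\widehat z(\widehat g)=0$ if and only if $\widehat g\in G_{k-1}(\widehat N)$. By Lemma~\ref{lem:reflect} this holds if and only if $g\in G_k(P)$. For such $g$ we have $\rho_P(g)=g$, so $\epsilon(g)=0$ if and only if $g\in G_k(N)$. Since $N\subseteq P$, the third statement follows.
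\end{proof}

\subsection{Non-Redundant Instances}\label{sec:instances}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ have arity $r$. By Theorem~\ref{thm:cube} it has a violated cube $(f,\tau_1,\dots,\tau_r)$ of some depth $k$. Fix $d\ge1$, and put $A=[r]\times[d]$, $A_j=\{j\}\times[d]$ and $G=G_k$. Let $I_d$ be the instance with a variable $(j,gG(A_j))$ for each $j\in[r]$ and each left coset of $G(A_j)$ in $G(A)$, and with the constraints
\[
C_g=R\bigl((1,gG(A_1)),\dots,(r,gG(A_r))\bigr),\qquad g\in G(A).
\]

Apply Theorem~\ref{thm:separate} with $N=\emptyset$, giving every letter of $A_j$ the stopping time $\tau_j$. For $x\in G(A)$ define an assignment by
\[
\psi_x(j,gG(A_j))=f\bigl(z(x^{-1}g)\bigr)[j].
\]
This is well defined. Indeed, if $a\in A_j$ then $z(x^{-1}g)\sim_{\tau_j}z(x^{-1}ga)$, so the $j$th entry of $f$ is the same at both points. Under $\psi_x$ the constraint $C_g$ receives the tuple $f(z(x^{-1}g))$. This tuple lies outside $R$ exactly when $z(x^{-1}g)=0$, that is, when $g=x$. Hence the constraints $C_g$ are distinct and $I_d$ is non-redundant.

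Let $v_d$ be the number of variables of $I_d$. Since $|G(A_j)|\ge2^d$, we have $v_d\le r|G(A)|/2^d$. So $I_d$ has at least $2^dv_d/r$ constraints. Moreover $v_d\le r\,b_k(rd)$, which is bounded by a primitive recursive function of $d$. For all large $n$ we therefore have, with $d=\alpha(n)$,
\[
v_d\le\Ack(d-1,d-1)<n.
\]
The instance $I_d$ is satisfiable: fix $t\in R$ and give the value $t[j]$ to every variable $(j,\cdot)$. Thus a disjoint union of $\lfloor n/v_d\rfloor$ copies of $I_d$ is non-redundant. It has at least $n\,2^{\alpha(n)}/(2r)$ constraints.
\end{proof}

\begin{corollary}\label{cor:language}
Let $\Gamma$ be a finite language over a finite domain. Each of the following conditions implies that $\Gamma$ has a Maltsev embedding.
\begin{enumerate}
\item $\NRD(\Gamma,n)=O(n)$.
\item $\Gamma$ has chain length $O(n)$.
\item Every $n$-variable instance of $\CSP(\Gamma)$ has a subset of $O(n)$ constraints with the same solutions.
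\end{enumerate}
\end{corollary}

\begin{proof}
The last two conditions imply the first. The proof of Theorem~\ref{thm:main} uses only the second alternative of Lemma~\ref{lem:catalan}. Hence the first alternative holds for every $R\in\Gamma$, and the embeddings $R^*$ share the operation $xy^{-1}z$ on $W(D)$.
\end{proof}

For the converse we cite three results. A Maltsev embedding over a finite domain implies chain length $O(n)$~\cite{LW,BCK}. A relation with a Maltsev embedding has one over a finite Abelian group if it is Boolean~\cite{Rich}, or if it is ternary~\cite{Reach}. Combining these with Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:iff}
Let $R$ be Boolean or ternary. Then the following are equivalent: $R$ has linear non-redundancy; $R$ has linear chain length; $R$ has a Maltsev embedding; $R$ has a Maltsev embedding over a finite domain. The same equivalence holds for every relation that satisfies \cite[Conjecture~8.1]{Rich}, that is, for which the third condition implies the fourth.
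\end{corollary}

\section{Existence of a Reflecting System}\label{sec:base}

It remains to prove Theorem~\ref{thm:base}. We construct the groups by induction on the size of the alphabet, maintaining a convexity property that is stronger than reflection. Section~\ref{sec:convex} sets up the induction, Section~\ref{sec:extension} constructs finite actions that preserve the smaller groups, and Section~\ref{sec:global} uses these actions to define the next group.

\subsection{Convex Subgraphs and Blocks}\label{sec:convex}

An \emph{$A$-graph} is a finite undirected graph with edges labelled by $A$, in which every vertex meets at most one edge of each label. We write $ya$ for the other end of the $a$-edge at $y$. For $C\subseteq A$, a \emph{$C$-component} is a connected component of the graph formed by all vertices and the edges with labels in $C$. Isomorphisms preserve labels, and subgraphs need not be induced.

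The group $W(A)$ acts on the right on every $A$-graph: the letter $a$ sends $y$ to $ya$ if this edge exists, and fixes $y$ otherwise. We say that a quotient of $W(A)$ \emph{acts on} the graph if this action factors through it. We identify $G(A)$ with its Cayley graph, which has the edges $\{g,ga\}$.

\begin{definition}
A connected subgraph $S$ of $G(A)$ is \emph{convex} if, for every $C\subseteq A$ and every coset $Y=yG(C)$, there is $\beta\subseteq A$ such that the sets $Y_E=Y\cap S\,G(E)$, for $E\subseteq A$, satisfy the following.
\begin{enumerate}
\item[(C1)] If $E\not\supseteq\beta$ then $Y_E=\emptyset$. If $E\supseteq\beta$ then $Y_E=Y_\beta\,G(C\cap E)$.
\item[(C2)] If $\beta=\emptyset$ then $Y_\beta$ is a $C$-component of $S$. Otherwise $Y_\beta$ is a coset of $G(C\cap\beta)$.
\end{enumerate}
\end{definition}

Taking $C=\emptyset$ shows that every $y\in G(A)$ has a least set $\beta(y)$ with $y\in S\,G(\beta(y))$. We call it the \emph{type} of $y$ relative to $S$. For a coset $Y$, the set $\beta$ is the least type that occurs in $Y$. In particular, a coset of $G(C)$ which meets $S$ does so in a single $C$-component.

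For $\emptyset\ne T\subseteq A$, the \emph{cluster} of $T$ is the union of the Cayley graphs $G(A-t)$, $t\in T$, inside $G(A)$. A \emph{block} over $A$ is a cluster or the whole Cayley graph $G(A)$. Guards $(U_a)$ define the \emph{guarded graph}, which has vertex set $G(A)$ and contains the edge $\{g,ga\}$ when $\rho_{A-a}(g)\in U_a$. This condition is the same at both ends of the edge, and legal words are the walks from $1$ in this graph.

We construct $G(A)$ for $|A|\le n$ so that the axioms of a group system hold for these sets and, in addition,
\begin{enumerate}
\item[(H1)] every block and every component of a guarded graph is convex in $G(A)$;
\item[(H2)] $G(A)$ acts on every block over $A$.
\end{enumerate}
This suffices for reflection. If a legal word has value $g\in G(B)$, then $1$ and $g$ lie in the same component of the guarded graph and in the same coset of $G(B)$. By (H1) they lie in the same $B$-component of that graph.

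For $n\le1$ we take the trivial group and the group of order $2$. Their connected subgraphs are single vertices and a single edge, and (H1) and (H2) are immediate. From now on $|A|=n\ge2$, the groups for smaller sets have been constructed, and \emph{proper} means a proper subset of $A$.

Let $H$ be the image of $W(A)$ in a product of copies of $G([n-1])$, one for each partial map $A\to[n-1]$. For proper $B$, the letters of $B$ generate a copy of $G(B)$ in $H$, and $\rho_B$ is defined on $H$. So~\eqref{eq:intersection} holds in $H$ for proper sets, and clusters and guarded graphs make sense in $H$.

Call a connected $A$-graph \emph{locally convex} if, for every proper $B$, each of its $B$-components is isomorphic to a convex subgraph of $G(B)$. Call it \emph{tame} if each such component is isomorphic to a block over $B$. By (H1), a tame graph is locally convex. By (H2), the action of $W(B)$ on a tame graph factors through $G(B)$ for every proper $B$.

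\begin{lemma}\label{lem:examples}
Every cluster in $H$ is tame. Every component of a guarded graph in $H$ is locally convex.
\end{lemma}

\begin{proof}
Consider the cluster of $T$, a proper set $C$, and a coset $gG(C)$ that meets the cluster. The element $g_0=g\rho_C(g)^{-1}$ depends only on the coset. If the coset meets $G(A-t)$, then $g_0\in G(A-t)$ and the intersection is $g_0G(C-t)$. So the part of the cluster in this coset, with its $C$-edges, is the translate by $g_0$ of the union of the Cayley graphs $G(C-t)$ over $T'=\{t\in T:g_0\in G(A-t)\}$. This union is $G(C)$ if $T'\not\subseteq C$, and a cluster over $C$ otherwise.

For a guarded graph, a proper $B$ and $g\in H$, translation by $g^{-1}$ carries the $B$-edges in $gG(B)$ to the guarded graph of $G(B)$ with guards $G(B-b)\cap\rho_{A-b}(g)^{-1}U_b$. Its components are convex by (H1).
\end{proof}

\subsection{Attaching Cosets}\label{sec:extension}

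Let $X$ be locally convex. We form a graph $X^+$ by completing every $B$-component of $X$, for every proper $B$, to a copy of $G(B)$.

For each proper $B$ and each $B$-component $K$ of $X$, embed $K$ as a convex subgraph of a new copy $\overline K$ of $G(B)$. For $E\subseteq B$, the $E$-components $K'$ of $K$ lie in distinct cosets of $G(E)$, by convexity. Identify $\overline{K'}$ with the coset containing $K'$, using the unique isomorphism that fixes $K'$. These identifications are compatible with composition. They also preserve types: since $\overline{K'}\cap K=K'$, we have $\overline{K'}\cap K\,G(E')=K'G(E')$ for $E'\subseteq E$.

A vertex $y\in\overline K$ of type $E$ lies in $\overline{K'}$ for exactly one $E$-component $K'\subseteq K$. We may therefore take as the vertices of $X^+$ the triples $(E,K',y)$, where $E$ is proper, $K'$ is an $E$-component of $X$, and $y\in\overline{K'}$ has type $E$. Every $\overline K$ embeds in this set, compatibly with the identifications. The edges of $X^+$ are those of all the graphs $\overline K$. We write $\beta(y)$ for the type of a vertex of $X^+$. The construction has the following properties.

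\begin{enumerate}
\item[(E1)] For proper $B$, a vertex $y$ lies in $\overline K$ for exactly one $B$-component $K$ if $\beta(y)\subseteq B$, and for none otherwise. These copies are nested as $B$ grows. Hence $yg$ is well defined whenever $g\in G(B)$ for a proper $B\supseteq\beta(y)$.
\item[(E2)] A vertex $y$ has an $a$-edge if and only if $\beta(y)\cup\{a\}$ is proper. This edge lies in the copy attached for $\beta(y)\cup\{a\}$, and is therefore unique.
\end{enumerate}
So $X^+$ is a connected $A$-graph. Its vertices of type $\emptyset$ are those of $X$, and $X$ is a subgraph of $X^+$ because $n\ge2$.

\begin{lemma}\label{lem:extension}
The graph $X^+$ is tame. Moreover, let $C$ be proper, let $L$ be a $C$-component of $X^+$, and put $L_E=\{y\in L:\beta(y)\subseteq E\}$. Then there is a proper $\beta$ such that the sets $L_E$, for proper $E$, satisfy (C1) and (C2) with $X$ in place of $S$.
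\end{lemma}

\begin{proof}
Choose $y_0\in L$ whose type $\beta=\beta(y_0)$ is minimal under inclusion among the types in $L$.

Suppose first that $B=\beta\cup C$ is proper. Then $L=y_0G(C)$ is a full coset inside some $\overline K$, where $K$ is a $B$-component. So $L$ is a block. For proper $E$ we have $L_E=L_{E\cap B}$ and $C\cap E\cap B=C\cap E$. Hence (C1) and (C2) follow from the convexity of $K$ in $\overline K$.

Now suppose that $\beta\cup C=A$. Then $\beta\ne\emptyset$, and $T=A\setminus\beta$ is a non-empty subset of $C$. For proper $B\supseteq\beta$, put $Y^B=y_0G(C\cap B)\subseteq L$. This is a coset inside the copy $\overline K$ of $G(B)$ containing $y_0$. By the choice of $y_0$, its least type is $\beta$. Convexity of $K$ therefore gives
\[
\{y\in Y^B:\beta(y)\subseteq E\}=y_0G(C\cap\beta)G(C\cap E)=Y^E
\qquad(\beta\subseteq E\subseteq B).
\]
Thus every $y\in Y^B$ satisfies $\beta(y)\supseteq\beta$ and $y\in Y^{\beta(y)}$. If such a $y$ has a $c$-edge with $c\in C$, then $B'=\beta(y)\cup\{c\}$ is proper by (E2), and $yc\in Y^{B'}$. So the union of the sets $Y^B$ is closed under $C$-edges, and equals $L$. It follows that $L_E=Y^E$ for proper $E\supseteq\beta$, and that $L_E=\emptyset$ for $E\not\supseteq\beta$. This proves (C1) and (C2).

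It remains to identify $L$ in this case. The map $g\mapsto y_0g$ sends $\bigcup_{t\in T}G(C-t)$ onto $L$, and is well defined by~\eqref{eq:intersection} and (E1). It is injective. Indeed, if $y=y_0g$ with $g\in G(C-t)$, then $y\in Y^{\beta(y)}\subseteq Y^{A-t}$, so $g$ is the unique element of $G(C\cap\beta(y))$ taking $y_0$ to $y$. By (E2), the vertex $y=y_0g$ has a $c$-edge exactly when some $t\in T-c$ lies outside $\beta(y)$. This happens exactly when $g\in G(C-t)$ for some $t\in T-c$. Hence $L$ is isomorphic to the cluster of $T$ in $G(C)$.
\end{proof}

Since $X^+$ is tame, it is locally convex. So $X^{++}=(X^+)^+$ is defined and is again tame.

\subsection{From Local to Global Convexity}\label{sec:global}

Let $\mathcal Z$ consist of the clusters in $H$ and the graphs $X^{++}$, for all locally convex subgraphs $X$ of $H$. Define $G(A)$ to be the image of $W(A)$ in
\[
H\times\prod_{Z\in\mathcal Z}\mathrm{Sym}(Z).
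\]
Every graph in $\mathcal Z$ is tame. Hence, for proper $B$, the letters of $B$ still generate a copy of $G(B)$.

The axioms of a group system now hold for sets of size at most $n$. A bijection between two sets of size $n$ induces an isomorphism, because the construction makes no choices. Any other partial map $\sigma:A_1\to A_2$ has an image $B$ of size less than $n$. It induces a homomorphism $G(A_1)\to G(B)$, by induction or by the definition of $H$, and $G(B)$ is a subgroup of $G(A_2)$.

\begin{lemma}\label{lem:global}
Let $X$ be a locally convex subgraph of $H$. Every component $S$ of its preimage in the Cayley graph $G(A)$ is convex.
\end{lemma}

\begin{proof}
Choose $s_0\in S$ above $x_0\in X$. Since $G(A)$ acts on $X^{++}$, we can define $\pi:G(A)\to X^{++}$ by $\pi(s_0g)=x_0\cdot g$. This map commutes with the right actions. On $S$ it agrees with the projection to $X$, and paths in $X$ lift to paths in $S$.

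Let $S^+$ be the union of the sets $S\,G(E)$ over proper $E$. We first claim that $\pi(S^+)\subseteq X^+$ and that, for $g\in S^+$ and proper $E$,
\begin{equation}\label{eq:types}
g\in S\,G(E)\iff\beta(\pi(g))\subseteq E,
\end{equation}
where types are taken in $X^+$. Suppose that $g\in sG(E)$ with $s\in S$, and let $K$ be the $E$-component of $\pi(s)$ in $X$. Then $\pi$ maps $sG(E)$ isomorphically onto $\overline K$, and $K$ lifts into $S\cap sG(E)$. So $\pi(g)\in X^+$ has type contained in $E$, and $g\in S\,G(\beta(\pi(g)))$. These two facts give the claim.

Now let $Y$ be a coset of $G(C)$. If $C=A$, then (C1) and (C2) hold with $\beta=\emptyset$. If $Y\cap S^+=\emptyset$, they hold with $\beta=A$. So assume that $C$ is proper and that $g\in Y\cap S^+$. Let $L$ be the $C$-component of $\pi(g)$ in $X^+$, and let $\overline L$ be the copy of $G(C)$ attached to it in $X^{++}$. Then $\pi$ maps $Y$ isomorphically onto $\overline L$, and $\overline L\cap X^+=L$. Therefore $\pi(Y\cap S^+)\subseteq L$.

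Conversely, suppose that $h\in Y\cap S^+$ and that $\pi(h)$ has a $c$-edge in $L$. By (E2), the set $E=\beta(\pi(h))\cup\{c\}$ is proper. By~\eqref{eq:types}, $hc\in S\,G(E)\subseteq S^+$. Since $L$ is connected, we conclude that $\pi(Y\cap S^+)=L$.

By~\eqref{eq:types}, the isomorphism $\pi|_Y$ maps $Y_E$ onto $L_E$ for every proper $E$. Lemma~\ref{lem:extension} now gives (C1) for proper $E$, and for $E=A$ it just says that $Y=Y_\beta G(C)$. The lemma also gives (C2), where for $\beta=\emptyset$ we use that $C$-paths in $X$ lift to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
We verify (H1) and (H2) for $A$. The whole Cayley graph is convex, with $\beta=\emptyset$ for every coset, and $G(A)$ acts on it.

A cluster in $G(A)$ projects isomorphically onto the corresponding cluster in $H$, because the subgroups $G(A-t)$ have the same intersections in both groups. It is therefore a component of the preimage of that cluster. It is convex by Lemmas~\ref{lem:examples} and~\ref{lem:global}, and $G(A)$ acts on it by the choice of $\mathcal Z$.

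The maps $\rho_{A-a}$ factor through $H$, so a guarded graph in $G(A)$ is the preimage of a guarded graph in $H$. Its components are convex by the same two lemmas. This completes the induction.

Finally, let $b=|G([n-1])|$. Then $|H|\le b^{n^n}$ and $|X^+|\le2^nb|X|$, and $\mathcal Z$ has at most $2^n+2^{(n+1)|H|}$ members. So $|G([n])|$ is bounded by an elementary function of $n$ and $b$, which gives a primitive recursive bound.
\end{proof}

\section{Concluding Remarks and Future Research}

We have shown that a relation over a finite domain can have linear non-redundancy only if it has a Maltsev embedding. Every violated Catalan identity, whatever its length, forces non-redundant instances of unbounded density. We close with three questions that the proof does not answer.

\paragraph{Finite embeddings.}
By Theorem~\ref{thm:main}, the classification of linear non-redundancy reduces to the algebraic statement of \cite[Conjecture~8.1]{Rich}, that an infinite Maltsev embedding can be replaced by a finite one. Our argument gives only the embedding into $W(D)$.

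\paragraph{The size of the gap.}
For a fixed relation, the density of our instances grows like the inverse of a primitive recursive function whose level increases with the depth of the violated cube. Is this hierarchy an artefact of the proof? It would be interesting to find either a uniform lower bound such as $n\log^* n$, or a relation whose non-redundancy is super-linear and $O(n\log^* n)$.

\paragraph{General kernels.}
A kernelization algorithm may introduce new constraints and need only preserve satisfiability. Theorem~\ref{thm:main} does not restrict such algorithms, and the usual methods for kernel lower bounds do not detect factors as small as $2^{\alpha(n)}$. Can an NP-hard Boolean language without a Maltsev embedding have a kernel with $O(n)$ constraints in this wider sense?

\end{document}
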